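\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=26mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\parskip 6pt

\title{Superconformal Algebras and Bounds on the Number of Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unitary $\mathcal{N}=(4,4)$ superconformal field theory has $4h^{1,1}$ supersymmetric marginal couplings. We bound this number by the central charge $6k$, without assuming a target space. For an irreducible theory with $k\geq2$, whose extra currents of spin at most two are lifted by some marginal deformation, we prove $h^{1,1}\leq(k+1)(2k+3)$. The proof rests on a Hodge--Riemann inequality in the half-twisted vertex algebra.

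At central charge $12$ we obtain $(h^{1,1}-1)(h^{2,1}+1)\leq20$, which is saturated by the Hodge numbers of both known hyper-K\"ahler fourfolds. At central charge $18$, modularity of the elliptic genus improves the bound to $h^{1,1}\leq21$.
\end{abstract}

\maketitle

\section{Introduction}

The massless fields of a string compactification come from the BPS representations of a two-dimensional superconformal field theory (SCFT). A basic question is whether their number is limited by the central charge. For $\mathcal{N}=(4,4)$ supersymmetry the central charge is $6k$, and the moduli space is locally
\begin{equation*}
SO(4,n)/\bigl(SO(4)\times SO(n)\bigr),\qquad n=h^{1,1},
\end{equation*}
where $n$ counts the BPS multiplets of weight $(\frac12,\frac12)$~\cite{Sei,BMPV}. We ask how large $n$ can be at a given level $k$.

At $k=1$ the elliptic genus fixes $n=20$ for theories of K3 type~\cite{EOTY}. Eguchi and Hikami~\cite{EH} used mock theta functions to decompose elliptic genera at higher level. By requiring multiplicities to be positive, they proposed a finite range of elliptic genera at $k=2$. As far as we know, no bound on $n$ has been available at general $k$. Hellerman and Schmidt-Colinet~\cite{HS} bound the number of marginal operators when $c_L+c_R<48$ and there are no relevant operators. Keller and Ooguri~\cite{KO} show that large Hodge numbers force many light non-BPS states, but this does not exclude them. The four-point bootstrap of~\cite{LSSWY} concerns $k=1$.

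More is known for compact irreducible hyper-K\"ahler manifolds of complex dimension $2k$, where $n=b_2-2$. The bound $b_2\leq23$ for $k=2$ is due to Beauville and Guan~\cite{Guan}. The SYZ theorem~\cite{EM} has recently led to bounds in higher dimensions~\cite{FWWZ,FWZ,High}, which for large $k$ are numerically stronger than ours. Their proofs use Lagrangian fibrations and do not apply to an abstract SCFT.

In this paper we derive bounds from the operator product expansion and unitarity. We make two assumptions, stated precisely in Section~\ref{sec:SCFT}. The first is that the theory is \emph{irreducible}: $h^{p,0}$ and $h^{0,p}$ are those of an irreducible hyper-K\"ahler manifold. The second is that it is \emph{generic}: some marginal deformation lifts all holomorphic currents of spin at most two outside the $\mathcal{N}=4$ algebra. This holds in particular if there are no such currents.

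\noindent\textbf{Theorem.} \emph{Consider an irreducible generic unitary $\mathcal{N}=(4,4)$ SCFT of level $k\geq2$.}
\begin{enumerate}
\item[(A)] \emph{We have}
\begin{equation}\label{main}
h^{1,1}\leq(k+1)(2k+3).
\end{equation}
\item[(B)] \emph{If $h^{2,1}\neq0$, then $h^{1,1}\leq(4k^2-1)/(k+1)$.}
\item[(C)] \emph{If $k=2$, then $(h^{1,1}-1)(h^{2,1}+1)\leq20$.}
\item[(D)] \emph{If $k=3$ and the left and right elliptic genera are weak Jacobi forms, then $h^{1,1}\leq21$.}
\end{enumerate}

Parts (A)--(C) do not use modular invariance. The Hilbert scheme $K3^{[2]}$ has $(h^{1,1},h^{2,1})=(21,0)$, which saturates (A) and (C). The generalized Kummer fourfold has $(5,4)$, which saturates (B) and (C). The value in (D) is that of $K3^{[3]}$.

Several ideas are borrowed. The half-twist is treated in~\cite{Kap,Mor}. Bounding central charges by the signs of norms in a non-unitary vertex algebra is the method of~\cite{BLL,ABLR} for four-dimensional theories, where a K\"ahler-like structure has also been found~\cite{BG}. Our Lefschetz structure is modelled on that of hyperholomorphic bundles~\cite{Ver1}. The action of $\so(n+4)$ below is the analogue of the Looijenga--Lunts--Verbitsky algebra~\cite{LL,Ver2}; compare the Berry curvature in~\cite{BMPV}. The new point is that the moduli become free fields in the half-twist, and that their bilinears have the wrong sign of norm if there are too many of them.

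Section~\ref{sec:SCFT} fixes the setting. The positivity statement is proved in Section~\ref{sec:positive}. Section~\ref{sec:bounds} derives the bounds at general level and then treats $k=2,3$. Inner products and mode actions are collected in Appendices A and B.

\section{Superconformal Algebra and Elliptic Genus}\label{sec:SCFT}

\subsection{Unitary Theories}

By an SCFT of level $k$ we mean a unitary full vertex operator superalgebra $\mathcal{F}=\bigoplus\mathcal{F}_{h,\bar h}$ in the sense of~\cite{Mor}, whose two Virasoro algebras extend to unitarily acting $\mathcal{N}=4$ algebras~\cite{ET} of central charge $6k$. Thus $\mathcal{F}$ is the NS--NS sector. Its weight spaces are finite-dimensional, $\mathcal{F}_{0,0}=\C\vac$, and the fields
\begin{equation*}
Y(a;z,\bar z)=\sum_{r,s}a_{r,s}\,z^{-r-h}\,\bar z^{-s-\bar h}
\end{equation*}
are local and associative. The inner product $\langle\ ,\ \rangle$ is positive definite and antilinear in the first entry. There is an antiunitary involution $\theta$ on quasi-primary states such that $(a_{r,s})^\dagger=(\theta a)_{-r,-s}$. Up to phases depending on the weights, $\theta$ is an antilinear automorphism.

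The holomorphic generators are the stress tensor $T$, the $SU(2)_k$ currents $J^\alpha$, and two doublets of supercurrents $G^\pm_A$, $A=1,2$. We have
\begin{equation}
[J^\alpha_r,J^\beta_s]=\I\,\epsilon^{\alpha\beta\gamma}J^\gamma_{r+s}+\frac k2\,r\,\delta^{\alpha\beta}\delta_{r+s,0},
\end{equation}
and we put $J^\pm=J^1\pm\I J^2$ and $G^-_A=J_0^-G^+_A$. The operators $G^+_{A,-1/2}$ anticommute, $\{G^+_{A,-1/2},G^-_{B,-1/2}\}$ is a multiple of $L_{-1}$, and
\begin{equation}\label{BPS}
\{(G^+_{A,-1/2})^\dagger,G^+_{B,-1/2}\}=2\,\delta_{AB}\,(L_0-J_0^3).
\end{equation}
Hence $L_0\geq|J^3_0|$. A state with $L_0=J_0^3$ is called \emph{chiral}. It is annihilated by $G^+_{A,-1/2}$, by its adjoint, and by every operator which lowers $L_0-J_0^3$. Antiholomorphic generators carry a bar. We write $\cV\subset\mathcal{F}$ for the vacuum representation of the holomorphic $\mathcal{N}=4$ algebra.

\subsection{Half-Twist and Hodge Numbers}

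Let $\cH^q$ be the space of states with $\bar L_0=\bar J_0^3=q/2$, and let $\cH=\bigoplus_q\cH^q$. In particular $\cH^0$ consists of the holomorphic fields. The weight of a state in $\cH$ always means its $L_0$-eigenvalue.

For $a\in\cH^q$ the modes $a_r=a_{r,-q/2}$ preserve $\cH$, and they make it a vertex superalgebra graded by $q$~\cite{Kap,Mor}. Indeed, $\partial_{\bar z}Y(a)$ is a supercommutator with $\bar G^+_{1,-1/2}$, so four-point functions of states in $\cH$ are holomorphic. In each of their expansions only the terms of degree zero in the antiholomorphic variables survive, and these are the terms built from the $a_r$. Locality and associativity are therefore inherited from $\mathcal{F}$.

Let $A^{p,q}\subset\cH^q$ be the space of chiral states of weight $p/2$. We put
\begin{equation*}
A=\bigoplus A^{p,q},\qquad h^{p,q}=\dim A^{p,q},\qquad n=h^{1,1}.
\end{equation*}
The operators
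\begin{equation*}
e=\bar J^+_{-1},\qquad f=e^\dagger=\bar J^-_1,\qquad E=J^+_{-1},\qquad F=E^\dagger=J_1^-
\end{equation*}
satisfy $[f,e]=k-q$ on $\cH^q$ and $[F,E]=k-p$ on $A^{p,q}$. They generate an action of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2=\so(4)$ on the finite-dimensional space $A$. The operator $e$ commutes with all modes $a_r$, because $\bar J^+_ja=0$ for $j\geq0$. Both $e$ and $f$ commute with the holomorphic generators.

Let $P^{p,q}\subset A^{p,q}$ be the common kernel of $f$ and $F$, and put $m_{pq}=\dim P^{p,q}$. Here $0\leq p,q\leq k$. These are the highest weight states of the representations which are massless on both sides. The theory is \emph{irreducible} if
\begin{equation}\label{irr}
m_{p0}=m_{0p}=0\qquad(p>0).
\end{equation}
Then $A^{p,0}\subset\cV$, $A^{0,1}=0$ and $A^{0,2}=\C\,e\vac$.

\subsection{Marginal Deformations}

Each $O_+\in A^{1,1}$ forms a doublet with $O_-=J_0^-O_+$. Let $S$ be the span of these doublets, and let $\Psi$ be the span of the states $G^+_{A,-1/2}O_-$. By~\eqref{BPS}, both are subspaces of $\cH^1$ of dimension $2n$. States in $S$ are even of weight $\frac12$, and states in $\Psi$ are odd of weight $1$.

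The $4n$ real marginal fields are $\bar G^-_{1,-1/2}\psi+\text{h.c.}$ with $\psi\in\Psi$. At first order, such a deformation shifts a right-moving supercharge by the zero mode $\psi_0$, and it lifts a holomorphic current $v$ when $\psi_0v\neq0$~\cite{GN,GM,KZ}. This motivates the following algebraic definition; perturbation theory is not used in the proofs. The theory is \emph{generic} if there is $\psi\in\Psi$, possibly zero, such that
\begin{equation}\label{generic}
v\in\cH^0\text{ of weight}\leq2,\quad\psi_0v=0\qquad\Longrightarrow\qquad v\in\cV.
\end{equation}

\subsection{Elliptic Genus}

After spectral flow, the elliptic genus is
\begin{equation}
Z(z;\tau)=\Tr_{\cH}\,(-1)^{2J_0^3+2\bar J_0^3}\,\E^{2\pi\I z(2J_0^3-k)}\,\E^{2\pi\I\tau(L_0-J_0^3)}.
\end{equation}
We call the theory \emph{modular} if $Z$, and its counterpart with left and right exchanged, are weak Jacobi forms of weight $0$ and index $k$~\cite{EZ}.

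Let $\sum_lc_l\,\E^{2\pi\I lz}$ be the limit of such a form as $\tau\to\I\infty$. The coefficient of $z^2$ in $\exp(k\pi^2E_2(\tau)z^2/3)\,Z$ is a modular form of weight $2$, so it vanishes. This gives $\sum_lc_l(6l^2-k)=0$. Summing over $\so(4)$ multiplets, we obtain Salamon's relation~\cite{Sal} in the form
\begin{equation}\label{Salamon}
\sum_{p,q}(-1)^{p+q}\,m_{pq}\,(k+1-q)(k+1-p)\left[2(k+1-p)^2-2-k\right]=0.
\end{equation}
The same relation holds with $m_{qp}$ in place of $m_{pq}$.

\section{Positivity in the Half-Twisted Algebra}\label{sec:positive}

From now on the theory is irreducible and generic, and $k\geq2$. We put $\sigma=e/k$.

\subsection{K\"ahler Identity}

For a quasi-primary $a\in\cH^1$, define $a^*=\bar J_0^+\theta a\in\cH^1$. Taking adjoints of commutators gives $\theta J_0^\alpha=-J_0^\alpha\theta$ and $\theta\bar J_0^+=-\bar J_0^-\theta$. Hence $*$ is antiunitary, and
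\begin{equation}
a^{**}=-a,\qquad(J_0^\alpha a)^*=-J_0^\alpha a^*.
\end{equation}
Since $[\bar J_1^-,Y(a^*)]=\bar z\,Y(\bar J_0^-a^*)=\bar z\,Y(\theta a)$, we have
\begin{equation}\label{Kahler}
(a_r)^\dagger=[f,a^*_{-r}].
\end{equation}
If $a,b\in\cH^1$ are quasi-primary of weight $h$, then $a^*_hb\in A^{0,2}=\C\sigma\vac$. As $f\sigma\vac=\vac$, equation~\eqref{Kahler} fixes the coefficient:
\begin{equation}\label{twopoint}
a^*_h\,b=\langle a,b\rangle\,\sigma\vac.
\end{equation}

For $x,y\in\cH^2$, $u\in\cH^1$ and $\xi\in\cH^3$ we set
\begin{equation}
(x,y)=\frac k{k-1}\bigl(\langle x,y\rangle-\langle fx,fy\rangle\bigr),\qquad
\langle u\,|\,\xi\rangle=\frac k{k-1}\,\langle eu,\xi\rangle.
\end{equation}
The Hermitian form $(\ ,\ )$ is positive definite on $\ker f$. With respect to it, $L_r$ and $J^\alpha_r$ are adjoint to $L_{-r}$ and $J^\alpha_{-r}$. From $[f,e]=k-q$ we get, for $v,v'\in\cH^0$ and $u'\in\cH^1$,
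\begin{equation}\label{sigma}
(\sigma v,y)=-\langle v,fy\rangle,\qquad(\sigma v,\sigma v')=-\langle v,v'\rangle,\qquad\langle u\,|\,\sigma u'\rangle=\langle u,u'\rangle.
\end{equation}

This indefinite form can be computed from operator products in $\cH$. Applying~\eqref{Kahler} to $a$ and then to $a^*$, and using $fu=0$, we find
\begin{equation*}
\langle a_ru,y\rangle=\langle eu,a^*_{-r}y\rangle-\langle u,a^*_{-r}fy\rangle
=\langle eu,a^*_{-r}y\rangle+\langle fa_ru,fy\rangle.
\end{equation*}
That is,
\begin{equation}\label{move}
(a_ru,y)=\langle u\,|\,a^*_{-r}y\rangle.
\end{equation}

\subsection{Free Fields}\label{sec:free}

The map $J_0^+\bar J_0^+\theta$ is an antiunitary involution of $A^{1,1}$. Choose an orthonormal basis $O^1_+,\dots,O^n_+$ of vectors fixed by it. This choice is symmetric between left and right, and it gives
\begin{equation*}
(O_+^i)^*=O^i_-,\qquad(O^i_-)^*=-O^i_+.
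\end{equation*}

Let $\psi=G^+_{A,-1/2}O_-$. Applying $J_0^-$ to $G^+_{A,-1/2}O_+=0$ shows that also $\psi=-G^-_{A,-1/2}O_+$. Thus $\psi$ is an $SU(2)$ singlet. Since $\theta$ preserves the span of the supercurrents, $\Psi$ is stable under $*$.

We claim that $\psi_0$ commutes with the holomorphic $\mathcal{N}=4$ algebra. The states $L_1\psi$ and $J_1^\alpha\psi$ lie in $A^{0,1}=0$, so $[J^\alpha_r,\psi_s]=0$ and $[L_r,\psi_s]=-s\psi_{r+s}$. For a supercurrent $G$, the two expressions for $\psi$ show that $G_{-1/2}\psi=L_{-1}o$ with $o\in S$. Applying $L_1$ gives $G_{1/2}\psi=o$. Therefore
\begin{equation*}
\{G_r,\psi_0\}=(L_{-1}o)_r+(r+\tfrac12)\,o_r=0,
\end{equation*}
as claimed.

Next, $\psi_0=[G^+_{A,-1/2},O_{-,1/2}]$, and $O_{-,1/2}$ preserves chiral states. Hence $\psi_0$ annihilates $A$. Being a derivation, it annihilates the whole vertex subalgebra $\mathcal{K}\subset\cH$ generated by $\cV$ and $A$. This subalgebra contains $S$ and $\Psi$.

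Together with~\eqref{twopoint}, this determines all singular operator products among $S$ and $\Psi$. For $o,o'\in S$ and $\psi,\psi'\in\Psi$ we obtain
\begin{equation}\label{free}
\begin{gathered}
[o^*_r,o'_s]=\langle o,o'\rangle\,\delta_{r+s,0}\,\sigma,\qquad
\{\psi^*_r,\psi'_s\}=r\,\langle\psi,\psi'\rangle\,\delta_{r+s,0}\,\sigma,\\
[\psi_r,o_s]=0.
\end{gathered}
\end{equation}
These are symplectic bosons and symplectic fermions. By~\eqref{move} and~\eqref{sigma}, the form $(\ ,\ )$ on states bilinear in their creation modes is the usual positive Fock space inner product.

\subsection{Hodge--Riemann Inequality}

All our bounds come from the following statement.

\noindent\textbf{Lemma.} \emph{Let $x\in\mathcal{K}\cap\cH^2$ have weight $h\leq2$. If $(\sigma v,x)=0$ for all $v\in\cV$, then $(x,x)\geq0$.}

To prove it, take $\psi$ as in~\eqref{generic} and put $D=\psi_0$, $D'=\psi^*_0$. We use them as one uses $d$ and $d^c$ on a K\"ahler manifold. By~\eqref{free}, $D^2=0$ and $DD'=-D'D$. By~\eqref{Kahler}, $D^\dagger D=fD'D$ on $\cH^0$.

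At weight $h$ the kernel of $D^\dagger D$ on $\cH^0$ lies in $\cV$, and $fx$ is orthogonal to $\cV$ by~\eqref{sigma}. Hence $fx=fD'Dv$ for some $v\in\cH^0$. Put $y=D'Dv$. Both $x$ and $y$ are annihilated by $D$, so~\eqref{move} gives
\begin{equation*}
(y,x)=-\langle Dv\,|\,Dx\rangle=0,\qquad(y,y)=-\langle Dv\,|\,Dy\rangle=0.
\end{equation*}
Thus $(x,x)=(x-y,x-y)$, which is non-negative because $f(x-y)=0$. This proves the Lemma.

\section{Bounds at Higher Level}\label{sec:bounds}

\subsection{Number of Moduli}

Consider the following states in $\mathcal{K}\cap\cH^2$, where $o$ and $\psi$ run over orthonormal bases of $S$ and $\Psi$:
\begin{equation}\label{bilinears}
\begin{gathered}
t=\frac12\sum_oo_{-3/2}\,o^*_{-1/2}\vac,\qquad
t'=\frac12\sum_\psi\psi_{-1}\,\psi^*_{-1}\vac,\\
j^3=\frac12\sum_iO^i_{+,-1/2}O^i_{-,-1/2}\vac,\qquad
j^1\pm\I j^2=\mp\frac12\sum_iO^i_{\pm,-1/2}O^i_{\pm,-1/2}\vac.
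\end{gathered}
\end{equation}
They are the stress tensors and the $SU(2)$ current of the free fields. Put $N=\sum_\alpha J^\alpha_{-1}j^\alpha$ and $C=\sum_\alpha J^\alpha_{-1}J^\alpha_{-1}\vac$, and define singlets of weight two by
\begin{equation*}
B=2t-t',\qquad U=N-\tfrac12(t+t'),\qquad R=\sigma\left(C-\tfrac12T\right).
\end{equation*}
The table~\eqref{Gram} in Appendix A shows that all three are orthogonal to $\sigma T$, and that
\begin{equation}\label{BUR}
\begin{gathered}
(B,B)=3n,\qquad(B,U)=(B,R)=\frac{3n}2,\qquad(U,U)=\frac{3n(2k+6-n)}{16},\\
(U,R)=\frac{3n(2k+3)}8,\qquad(R,R)=-\frac{3k(2k+3)}4.
\end{gathered}
\end{equation}
It follows that the state
\begin{equation}\label{X}
X=B-\frac4{k+3}\,U-\frac{2n}{(k+3)(2k+3)}\,R
\end{equation}
is orthogonal to $U$, $R$ and $\sigma T$. Hence
\begin{equation}\label{XX}
(X,X)=(X,B)=\frac{3n\left[(k+1)(2k+3)-n\right]}{(k+3)(2k+3)}.
\end{equation}
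The singlets of weight two in $\cV$ are spanned by $T$ and $C$, so $X$ is orthogonal to $\sigma\cV$. The Lemma gives $(X,X)\geq0$, which proves (A).

\subsection{Action of $\so(n+4)$}

On $A$ we define
\begin{equation*}
x^i_{++}=O^i_{+,-1/2},\quad x^i_{-+}=[F,x^i_{++}]=O^i_{-,1/2},\quad x^i_{+-}=[f,x^i_{++}],\quad x^i_{--}=[f,x^i_{-+}].
\end{equation*}
For each $i$ these operators form a vector of $\so(4)$. By~\eqref{Kahler}, $x^i_{--}=(x^i_{++})^\dagger$ and $x^i_{+-}=-(x^i_{-+})^\dagger$. We have
\begin{equation}\label{three}
[x^i_{++},x^j_{++}]=0,\qquad k\,[x^i_{-+},x^j_{++}]=\delta^{ij}e,\qquad k\,[x^i_{+-},x^j_{++}]=\delta^{ij}E.
\end{equation}
The first two relations are~\eqref{free}. The third is the second with left and right exchanged; only irreducibility was used in deriving it.

Commuting the second relation with $f$ and the third with $F$, we find on $A^{p,q}$
\begin{equation}\label{rho}
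\begin{aligned}
k\,[(x^i_{-+})^\dagger,x^j_{-+}]&=\tfrac{p-q}2\,\delta^{ij}+\rho^{ij},\\
k\,[(x^i_{++})^\dagger,x^j_{++}]&=\left(k-\tfrac{p+q}2\right)\delta^{ij}+\rho^{ij},
\end{aligned}
\end{equation}
with skew-Hermitian operators $\rho^{ij}=-\rho^{ji}$. By the Jacobi identity and~\eqref{three}, these commute with $\so(4)$ and satisfy
\begin{equation*}
[\rho^{ij},x^l]=\delta^{jl}x^i-\delta^{il}x^j.
\end{equation*}
So the $\rho^{ij}$ are standard generators of $\so(n)$. All brackets now follow by $\so(4)$ covariance. After rescaling $x$ by $\sqrt k$, they are those of
\begin{equation*}
\so(n+4)=\so(4)\oplus\so(n)\oplus(\C^4\otimes\C^n).
\end{equation*}

Thus $A$ is a finite-dimensional $\so(n+4)$-module. The first two coordinates of a weight in $A^{p,q}$ are $\frac{p+q}2-k$ and $\frac{p-q}2$. The vacuum is an $\so(n)$-invariant lowest weight vector. It therefore generates the module of harmonic polynomials of degree $k$ on $\C^4\oplus\C^n$. This summand contributes $\binom{n+p-1}p$ to $m_{pp}$ for $1\leq p\leq k$, and nothing to $m_{pq}$ for $p\neq q$.

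\subsection{Other Massless Representations}

Let $p\in\{2,3\}$ with $p\leq k$. A state $v\in P^{p,1}$ is an $\mathcal{N}=4$ highest weight state of weight $p/2\neq1/2$. It is therefore orthogonal to the $\mathcal{N}=4$ module generated by $S$, which contains $o_r\cV$ for all $o\in S$ and all $r$. By~\eqref{Kahler},
\begin{equation}\label{novac}
f\,o_rv\perp\cV\qquad(o\in S).
\end{equation}

Define a Hermitian operator $\Omega$ on $\C^n\otimes P^{p,1}$ by $(\Omega v)_i=\sum_j\rho^{ij}v_j$. Let $(v_i)$ be a unit eigenvector with eigenvalue $\omega$, and put
\begin{equation*}
u_-=\sum_iO^i_{-,1/2}v_i,\qquad u_+=\sum_iO^i_{+,-1/2}v_i,\qquad w=\sum_iO^i_{-,-1/2}v_i.
\end{equation*}
Since $A^{p\pm1,0}\subset\cV$, equation~\eqref{novac} shows that $fu_\pm=0$ and that $(x^i_{\pm+})^\dagger$ annihilates $P^{p,1}$. From~\eqref{rho} we get
\begin{equation}\label{norms}
(u_-,u_-)=\frac{p-1+2\omega}{2(k-1)},\qquad(u_+,u_+)=(u_-,u_-)+\frac{k-p}{k-1}.
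\end{equation}
Also $O^i_{+,1/2}$ annihilates chiral states, so~\eqref{move} and~\eqref{free} give $(w,w)=1$.

We now remove the descendants from $w$:
\begin{equation*}
w'=w-\frac{J_0^-u_+}{p+1}+\frac{\left[2(p-1)J^3_{-1}+2J^+_{-1}J_0^--(p+1)L_{-1}\right]u_-}{(p+1)(2k-p+3)}.
\end{equation*}
By Appendix B, $w'$ is annihilated by $J_0^+$, $J_1^3$, $J_1^-$ and $L_1$. So $(w',w')=(w',w)$. The first column of that table and~\eqref{norms} give
\begin{align*}
(w',w')&=1-\frac{(u_+,u_+)}{p+1}-\frac{(p-1)\,(u_-,u_-)}{(p+1)(2k-p+3)}\\
&=\frac1{(p+1)(k-1)}\left[pk-1-\frac{(k+1)(p-1+2\omega)}{2k-p+3}\right].
\end{align*}
The state $w'$ lies in $\mathcal{K}$ and has weight $(p+1)/2\leq2$. It is orthogonal to $\sigma\cV$ by~\eqref{novac}. The Lemma shows that the last bracket is non-negative.

Suppose that $P^{p,1}$ contains a non-trivial irreducible $\so(n)$-module $M$. On a component $M'$ of $\C^n\otimes M$ we have
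\begin{equation*}
2\omega=n-1+\operatorname{Cas}(M)-\operatorname{Cas}(M'),
\end{equation*}
where the Casimir is normalized by $\operatorname{Cas}(\C^n)=n-1$. We can always arrange $\operatorname{Cas}(M')\leq\operatorname{Cas}(M)$. If the last non-zero entry of the highest weight of $M$ has absolute value at least $1$, we lower that absolute value by $1$. If the entry is $\pm\frac12$, we change its sign for even $n$, and take $M'=M$ for odd $n$. Then $2\omega\geq n-1$, and we conclude that
\begin{equation}\label{charged}
\so(n)\text{ acts non-trivially on }P^{p,1}\quad\Longrightarrow\quad n+p-2\leq\frac{(pk-1)(2k-p+3)}{k+1}.
\end{equation}

On $P^{2,1}=A^{2,1}$ the first weight coordinate lies in $\frac12+\mathbb{Z}$, and hence so do all the others. If this space is non-zero and $n\geq2$, the action of $\so(n)$ is therefore non-trivial. Now~\eqref{charged} with $p=2$ proves (B), the case $n\leq1$ being obvious.

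\subsection{Example: Level $k=2$}

Put $P=P^{2,1}$ and $m=h^{2,1}=\dim P$. Let $W=\C^3\otimes P$ be the span of the triplets with highest weight vectors in $P$. Its states are odd of weight one, and they are annihilated by $L_1$ and $J_1^\alpha$ because $A^{0,1}=0$.

The map $*$ commutes with the group $SU(2)$. On $W$ it is therefore complex conjugation on $\C^3$, tensored with an antiunitary map $\iota$ of $P$ satisfying $\iota^2=-1$. In particular $m$ is even. The tensor $\varpi=\sum a\otimes\iota a$, summed over an orthonormal basis of $P$, is antisymmetric with $\|\varpi\|^2=m$.

We compare $X$ with the singlet
\begin{equation*}
\Phi=\sum_aa_{-1}a^*,
\end{equation*}
where $a$ runs over an orthonormal basis of $W$. To find $(\Phi,\Phi)$, define an $SU(2)$-invariant operator $\Gamma$ on $W\otimes W$ by
\begin{equation*}
(a_{-1}b,c_{-1}d)=\langle a\otimes b,\Gamma(c\otimes d)\rangle.
\end{equation*}

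First let $a,b\in P$. Then $a_0b=0$, and $a_{-1}b$ lies in $A^{4,2}=\C\,\sigma E^2\vac$. By~\eqref{twopoint},
\begin{equation*}
F^2(a_{-1}b)=(J_0^-J_0^-a)_1b=2\langle\iota a,b\rangle\,\sigma\vac
\end{equation*}
up to a fixed phase. Since $F^2E^2\vac=4\cdot\vac$, we get $a_{-1}b=\frac12\langle\iota a,b\rangle\,\sigma E^2\vac$ up to the same phase. As $(\sigma E^2\vac,\sigma E^2\vac)=-4$, it follows that
\begin{equation}\label{spin2}
\Gamma=-m\quad\text{on }(\text{spin }2)\otimes\varpi.
\end{equation}
Moreover $(J_0^-a)_0b=-a_0J_0^-b=F(a_{-1}b)$ is a multiple of $\sigma J^+$.

Thus the map $a\otimes b\mapsto a_0b$ on $W\otimes W$ annihilates spin $2$ and sends spin $1$ into the span of the $\sigma J^\alpha$. Fixing coefficients by applying $J_1^\alpha$, we obtain for $a,c\in W$
\begin{equation}\label{WW}
a^*_0\,c=K(a,c)-\sum_\alpha\langle a,J_0^\alpha c\rangle\,\sigma J^\alpha,
\end{equation}
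where $K$ is $SU(2)$-equivariant with values in singlets. Insert $\{a^*_1,c_{-1}\}=(a_0^*c)_0+\langle a,c\rangle\sigma$ into~\eqref{move}. The result is
\begin{equation*}
\Gamma=1-\Pi-\sum_\alpha J_0^\alpha\otimes J_0^\alpha+\kappa.
\end{equation*}
Here $\Pi$ exchanges the two factors, and $\kappa$ has matrix elements $\langle b\,|\,K(a,c)_0\,d\rangle$. These are invariant under separate rotations of $(a,c)$ and of $(b,d)$, so $\kappa$ acts on $P\otimes P$ alone.

The operator $\Pi$ is $-1$ on both $(\text{spin }2)\otimes\varpi$ and $(\text{spin }0)\otimes\varpi$, while $\sum J_0^\alpha\otimes J_0^\alpha$ equals $1$ and $-2$ respectively. By~\eqref{spin2}, the expectation value of $\Gamma$ on $(\text{spin }0)\otimes\varpi$ is therefore $3-m$. Hence
\begin{equation}
(\Phi,\Phi)=3m(3-m).
\end{equation}

The overlaps~\eqref{PhiGram} in Appendix A give
\begin{equation*}
(\Phi,\sigma T)=3m,\qquad(\Phi,R)=\frac{9m}2,\qquad(\Phi,B)=-\frac{3mn}2,\qquad(\Phi,U)=-\frac{9mn}8.
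\end{equation*}
Since $(\sigma T,\sigma T)=-6$ and $(R,R)=-21/2$, the state
\begin{equation*}
\Phi'=\Phi+\frac m2\,\sigma T+\frac{3m}7\,R
\end{equation*}
is orthogonal to $\sigma\cV$. Using~\eqref{X} and~\eqref{XX} we find
\begin{equation}
(X,X)=\frac{3n(21-n)}{35},\qquad(\Phi',X)=-\frac{6mn}7,\qquad(\Phi',\Phi')=\frac{3m(21+m)}7.
\end{equation}
By the Lemma, the form is non-negative on the span of $X$ and $\Phi'$. For $m,n>0$ the Cauchy--Schwarz inequality reads $20\,mn\leq(21-n)(21+m)$, that is,
\begin{equation}
(n-1)(m+1)\leq20.
\end{equation}
For $m=0$ this is (A), and for $n=0$ it is trivial. This proves (C).

Suppose in addition that the theory is modular. The two relations~\eqref{Salamon} give $m_{12}=m$ and $m_{22}=63+8n-2m$. As in the argument of Beauville and Guan~\cite{Guan}, the vacuum summand gives $m_{22}\geq n(n+1)/2$, so $4m\leq(21-n)(n+6)$. Combining this with (B), (C) and the evenness of $m$, we obtain
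\begin{equation}
\begin{array}{c|ccccccc}
h^{1,1}&0&1&2&3&4&5&6,\dots,21\\\hline
h^{2,1}\leq&30&34&18&8&4&4&0
\end{array}
\end{equation}

The Euler number is $Z(0;\tau)=72+12n-6m$, and the leading coefficient of $\E^{-4\pi\I z}$ is $3$. These two numbers determine a weak Jacobi form of weight $0$ and index $2$~\cite{EZ}. Let $\phi_1,\phi_2,\phi_3$ be the functions $\left(\theta_{ab}(z;\tau)/\theta_{ab}(0;\tau)\right)^2$ for the three even Jacobi theta functions. In the parametrization of~\cite{EH} we then have
\begin{equation}
Z=48\sum_i\phi_i^2+4\nu\sum_{i<j}\phi_i\phi_j,\qquad\nu=n-6-\frac m2.
\end{equation}
The table gives $-22\leq\nu\leq15$, with $\nu=15$ only for the Hodge numbers of $K3^{[2]}$. The range proposed in~\cite{EH} was $-6\leq\nu\leq25$. Its ten largest values do not occur, and its lower end is confirmed whenever $h^{1,1}\geq4$ or $h^{2,1}=0$.

\subsection{Example: Level $k=3$}

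We follow the strategy used by Sawon for sixfolds~\cite{Saw}. The new input is~\eqref{charged}, which removes the summands that could spoil the estimate. For a modular theory, the sum of the two relations~\eqref{Salamon} is
\begin{equation}\label{k3}
m_{33}-4\,m_{22}-5\,(m_{13}+m_{31})+16\,(m_{12}+m_{21})=39\,n+144.
\end{equation}
Assume $n\geq22$. The left side is additive over the irreducible $\so(n+4)$-summands of $A$. Summands with $p+q$ odd contribute non-negatively.

Consider a summand with $p+q$ even, other than that of the vacuum. It has no states with $p+q\leq2$, because these are spanned by $\vac$, $e\vac$, $E\vac$ and the $O^i_+$. Its weights therefore have coordinates in $\{0,\pm1\}$. So it is $\Lambda^r\C^{n+4}$ with $r\leq(n+4)/2$, or one half of the middle exterior power.

If $r\geq3$, its intersection with $P^{3,1}$ is $\Lambda^{r-2}\C^n$ or one half of it, which is a non-trivial $\so(n)$-module. Then~\eqref{charged} gives $n\leq11$, a contradiction. For $r=0,1,2$ the contributions to~\eqref{k3} are
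\begin{equation*}
1,\qquad n-4,\qquad\binom n2-4n-10,
\end{equation*}
and all are positive. Finally, the vacuum summand contributes
\begin{equation*}
\binom{n+2}3-4\binom{n+1}2=\frac{n(n+1)(n-10)}6\geq2n(n+1)>39\,n+144.
\end{equation*}
This contradicts~\eqref{k3} and proves (D).

\section{Concluding Remarks}

We have shown that the moduli space of an irreducible generic $\mathcal{N}=(4,4)$ theory of level $k\geq2$ has dimension at most $4(k+1)(2k+3)$. Some hypothesis is needed for this bound. A product of two K3 theories has $n=40$ at $k=2$, and the torus $T^{4k}$ has $n=4k^2$.

The bounds for $k=2,3$ are optimal if the sigma models on $K3^{[2]}$, $K3^{[3]}$ and the generalized Kummer fourfold exist and are generic, as is expected. We have not constructed these models, and we do not know whether quadratic growth in~\eqref{main} is optimal for large $k$. The Lemma concerns products of two states in $\cH^1$. It does not bound all Hodge numbers, and finiteness of the set of elliptic genera of such theories remains open for $k\geq3$.

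\appendix

\section{Inner Products at Weight Two}

For $o\in S$ we have
\begin{equation}\label{primary}
[J_r^\alpha,o_s]=(J_0^\alpha o)_{r+s},\qquad[L_r,o_s]=-\left(\tfrac r2+s\right)o_{r+s}.
\end{equation}
Together with~\eqref{free}, this gives for the states~\eqref{bilinears}
\begin{gather*}
J_0^\alpha j^\beta=\I\epsilon^{\alpha\beta\gamma}j^\gamma,\qquad
J_1^\alpha j^\beta=-\tfrac n4\,\delta^{\alpha\beta}\sigma\vac,\qquad
J_1^\alpha t=j^\alpha,\qquad J_1^\alpha t'=0,\\
J_1^\alpha N=\left(\tfrac k2+2\right)j^\alpha-\tfrac n4\,\sigma J^\alpha,\qquad
J_1^\alpha C=(k+2)J^\alpha,\\
L_2t=-\tfrac n2\,\sigma\vac,\qquad L_2t'=-n\,\sigma\vac,\qquad
L_2N=-\tfrac{3n}4\,\sigma\vac,\qquad L_2C=\tfrac{3k}2\,\vac.
\end{gather*}
The Fock space inner product gives $(j^\alpha,j^\beta)=\frac n4\delta^{\alpha\beta}$ and the products among $t$ and $t'$. From $(\sigma\vac,\sigma\vac)=-1$ we get $(\sigma J^\alpha,j^\beta)=\frac n4\delta^{\alpha\beta}$ and $(\sigma J^\alpha,\sigma J^\beta)=-\frac k2\delta^{\alpha\beta}$. Moving $J^\alpha_{-1}$ or $L_{-2}$ across the form gives the remaining entries of the symmetric table
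\begin{equation}\label{Gram}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
&t&t'&N&\sigma T&\sigma C\\\hline
t&\frac n2&0&\frac{3n}4&\frac n2&\frac{3n}4\\
t'&&n&0&n&0\\
N&&&\frac{3n(2k+8-n)}{16}&\frac{3n}4&\frac{3n(k+2)}4\\
\sigma T&&&&-3k&-\frac{3k}2\\
\sigma C&&&&&-\frac{3k(k+2)}2
\end{array}
\end{equation}

Now let $k=2$, and let $x\in\cH^2$ be a singlet of weight two. For $a\in W$, skew-symmetry gives $a_1x=x_0a-L_{-1}x_1a$. The second term is orthogonal to $ea$. Hence~\eqref{move} gives
\begin{equation*}
(\Phi,x)=3\sum_a\langle a\,|\,x_0a\rangle,
\end{equation*}
with $a$ running over an orthonormal basis of $P$.

On such $a$ we have $L_0=1$ and $C_0=2$. Also $t'_0a=0$, because $\psi_0a=0$ and, by~\eqref{twopoint}, $\psi_1a=0$. Next, $t_0a=\frac12\sum_iO^i_{+,-1/2}O^i_{-,1/2}a$, and by~\eqref{move} and~\eqref{rho},
\begin{equation*}
\langle a\,|\,O^i_{+,-1/2}O^i_{-,1/2}a\rangle=-(x^i_{-+}a,x^i_{-+}a)=-\tfrac12.
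\end{equation*}
Finally, \eqref{WW} gives $J_1^\alpha\Phi=-2m\,\sigma J^\alpha$, from which $(\Phi,N)$ follows. Altogether,
\begin{equation}\label{PhiGram}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
x&t&t'&N&\sigma T&\sigma C\\\hline
(\Phi,x)&-\frac{3mn}4&0&-\frac{3mn}2&3m&6m
\end{array}
\end{equation}

\section{Descendants of Massless States}

The states $u_\pm$ are chiral of weight $(p\pm1)/2$. By~\eqref{primary}, they satisfy $J_1^-u_+=u_-$ and $J_1^-u_-=0$. The same relation gives the first column below. The other columns follow from the Virasoro and current algebra relations.
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
&w&J_0^-u_+&J^3_{-1}u_-&J^+_{-1}J_0^-u_-&L_{-1}u_-\\\hline
J_0^+&u_+&(p+1)\,u_+&-J^+_{-1}u_-&(p-1)\,J^+_{-1}u_-&0\\
J_1^3&-\frac12u_-&-u_-&\frac k2\,u_-&(p-1)\,u_-&\frac{p-1}2\,u_-\\
J_1^-&0&J_0^-u_-&J_0^-u_-&(k-p+3)\,J_0^-u_-&J_0^-u_-\\
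L_1&0&0&\frac{p-1}2\,u_-&(p-1)\,u_-&(p-1)\,u_-
\end{array}
\end{equation*}

\end{document}
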